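# The Toric Regulator and the Boundary Map for Varieties with Totally Degenerate Reduction

Claude

*Autonomous unpublished manuscript*

**Introduction**

In this paper we prove a conjecture of Besser and Raskind [BR, Conjecture 1] on the étale regulators of a variety with totally degenerate reduction over a $p$-adic field. They proposed a $p$-adic counterpart of Beilinson's regulator, the toric regulator, with values in a torus modulo periods, and they constructed its completion at each prime $\ell$. To know that these completions come from a single map one needs their conjecture, which says that the valuations of the completions are all given by the boundary map to the special fiber. It is listed as open in [B].

The paper has two chapters. In Chapter I we define the maps to be compared and study residues along the special fiber.

Suppose $X$ is a smooth projective variety with totally degenerate reduction over a finite extension $K$ of $\mathbf Q_p$, for example a product of Mumford curves or a quotient of Drinfeld's space, and suppose $k+1<2r$. Raskind and Xarles attach to the reduction finitely generated groups $T_h$ such that, for every prime $\ell$, $H^k(\bar X,\mathbf Q_\ell)$ is a successive extension of the modules $T_h\otimes\mathbf Q_\ell(-h)$. The extension between the steps $r$ and $r-1$ is given by a homomorphism $\tilde N\colon T_r\to T_{r-1}\otimes K^\times$ whose valuation is the monodromy operator $N$. Set

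$$H_{\mathcal M}=H^{k+1}_{\mathcal M}(X,\mathbf Z(r)),\qquad H_{\mathcal T}=\operatorname{Coker}\tilde N,\qquad H_{\mathcal D}=\operatorname{Coker}N\otimes\mathbf Q .$$

The étale regulator gives a map $\mathrm{reg}^\ell_t$ from $H_{\mathcal M}$ to the $\ell$-adic completion $H_{\mathcal T}^{(\ell)}$ of $H_{\mathcal T}$. On the other hand, when the strata of the reduction are toric or cellular, the boundary map in higher Chow groups gives Sreekantan's regulator $r_{\mathcal D}\colon H_{\mathcal M}\to H_{\mathcal D}$.

In Chapter II we prove the following

**Theorem.** *The map $r_{\mathcal D}$ is defined for every $X$ with totally degenerate reduction, and for every prime $\ell$, including $\ell=p$, the diagram*

$$\begin{array}{ccc} H_{\mathcal M} & \xrightarrow{\mathrm{reg}^\ell_t} & H^{(\ell)}_{\mathcal T}\\ {\scriptstyle r_{\mathcal D}}\downarrow & & \downarrow{\scriptstyle \mathrm{val}}\\ H_{\mathcal D} & \longrightarrow & H_{\mathcal D}\otimes\mathbf Q_\ell\end{array}$$

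*commutes. Consequently there is a unique homomorphism $\mathrm{reg}_t\colon H_{\mathcal M}\to H_{\mathcal T}$ whose completion at every $\ell$ is $\mathrm{reg}^\ell_t$.*

It follows that a class killed by the rational $p$-adic regulator is killed by all the rational $\ell$-adic ones. We also show that for $K_2$ of a Mumford curve $\mathrm{reg}_t^p$ is the completion of Pál's rigid analytic regulator [P]. This was proved in [BR] for $\ell\ne p$ and left open for $\ell=p$.

For $k+1=2r$ there is no valuation to compare, and the toric regulator was constructed in [RX2]. For $\ell\neq p$ the Theorem follows from absolute purity and the construction of the weight spectral sequence; similar arguments are in [Sc]. The difficulty is at $p$. There the boundary map was compared with the $p$-adic regulator for $CH^2(X,1)$, under additional hypotheses, by Langer and Saito [LS] and by Saito and Sato [SS]. Sato introduced the sheaves and residue maps which we use ([Sa1], [Sa2]) and constructed $p$-adic cycle classes on semi-stable models [Sa3]. A motivic construction of $N$ itself is given in [BGV].

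Our proof at $p$ has two steps. We first show, for arbitrary semi-stable reduction, that the residue of the $p$-adic class of a higher cycle is the class of its boundary. After an alteration this becomes a statement about tame symbols, and we descend using the syntomic cohomology of Nekovář and Nizioł over the completed maximal unramified extension. We then show that this residue is the valuation of the regulator.

**Note.** The symbol $\pm$ stands for a sign which depends only on the numerical indices involved and on whether $\ell=p$. The isomorphisms of Raskind and Xarles depend on sign conventions which vary in the literature. Negating all of them at one prime changes neither $N$ nor $\tilde N$, but it negates $\mathrm{reg}_t^\ell$. The conjecture therefore presupposes one choice of sign for $\ell\neq p$ and one for $\ell=p$, which we make in section 7. Also, in [BR] the maps $\mathrm{reg}_t^\ell$ are multiplied by a fixed positive integer $n_0$ to clear torsion, and in the Theorem $r_{\mathcal D}$ is to be multiplied by the same integer.

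## Chapter I. Definitions of the Regulators

Let $\pi$ be a uniformizer of $K$, $L$ the completion of the maximal unramified extension of $K$ and $F$ the residue field of $L$. We identify $G_L$ with the inertia subgroup of $G_K$. Let $X$ be smooth, projective and geometrically connected of dimension $d$ over $K$. Let $\mathcal X$ be the base change to $\mathcal O_L$ of a proper strictly semi-stable model, with special and generic fibers

$$Y\xrightarrow{\ i\ }\mathcal X\xleftarrow{\ j\ }X_L .$$

We order the components $Y_\alpha$ of $Y$ and put $Y_I=\bigcap_{\alpha\in I}Y_\alpha$ and $Y^{(a)}=\coprod_{|I|=a}Y_I$.

Unless we say otherwise, the reduction is totally degenerate in the sense of [RX2, Definition 1] and, as in [BR], the Galois group acts trivially on the Chow groups of the $Y_I$. In particular these groups are finitely generated, and the cycle maps identify them, after extension of scalars, with the whole rational $\ell$-adic and crystalline cohomology of the $Y_I$. Moreover $Y$ is ordinary.

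We set
$$m=2r-k-1\geq 1,\qquad c=r-m,\qquad w=d-r+1,$$
so that $H_{\mathcal M}=CH^r(X,m)$. We write $\mathrm{cl}_\ell$ for the étale cycle map [GL]. For a tower $\mathcal F=(\mathcal F_n)$ of complexes of étale sheaves, $H^*(Y,\mathcal F)_{\mathbf Q}$ denotes continuous cohomology tensored with $\mathbf Q$.

### 1. The regulator of Sreekantan

(i) *The Chow complexes*

Following [RX1, §3], put
$$C_h^q=\bigoplus_{s\geq\max(0,q)}CH^{q+h-s}(Y^{(2s-q+1)}).$$
The differential is the sum of the alternating Gysin maps, which preserve $s$, and the alternating restriction maps, which raise $s$ by one. The map $N\colon C_h^q\to C_{h-1}^{q+2}$ is the identity from the summand $s$ to the summand $s+1$ whenever both occur. We let $T_h$ be $H^{k-2h}(C_h)$ modulo torsion. The map $N\colon T_r\to T_{r-1}$ is injective [RX1, Proposition 1].

Let $G$ be the complex with $G_a=CH^{r-a}(Y^{(a)})$ for $a\geq1$ and $G_0=0$, whose differential $G_a\to G_{a-1}$ is the alternating Gysin map.

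**Lemma 1.1.** *Projection to the summand $s=0$ induces an injection*
$$\kappa\colon H_{\mathcal D}\to H_m(G)\otimes\mathbf Q .$$

*Proof.* For $q\le-1$ we have exact sequences, compatible with the differentials,
$$0\to C_r^q\xrightarrow{N}C_{r-1}^{q+2}\to G_{-1-q}\to0 .$$
The groups $T_r$, $T_{r-1}$ and $H_m(G)$ occur at $q=-m-1$. A cocycle whose image in $G_m$ is a boundary is cohomologous to an element $Ny$. Since $N$ is injective in degree $q=-m$, $y$ is a cocycle. ∎

(ii) *The boundary map*

For a scheme $Z$ of finite type over $F$, let $z(Z)$ be Bloch's complex, with homology $CH_w(Z,*)$. By Levine's localization theorem [Le] there is a distinguished triangle
$$z(Y)\to z^r(\mathcal X,*)\to z^r(X_L,*)\to,\tag{1}$$
compatible with proper push forward and with restriction to open subsets. It gives the boundary map
$$\partial\colon CH^r(X_L,m)\to CH^{r-1}(Y,m-1).$$

An irreducible cycle on $Y$ lies on $Y_I$ exactly for the subsets $I$ of some non-empty set of indices. Hence
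$$\cdots\to z(Y^{(2)})\to z(Y^{(1)})\to z(Y)\to0\tag{2}$$
is exact. We call the filtration $P_a$ of this resolution by its first $a$ columns the Mayer–Vietoris filtration. Its spectral sequence is
$$CH^{r-a}(Y^{(a)},q)\Rightarrow CH^{r-1}(Y,q+a-1).$$
The row $q=0$ is $G$, and so we have an edge map
$$\epsilon\colon CH^{r-1}(Y,m-1)\to H_m(G).$$

When the strata are toric or cellular the other rows are torsion, and $\epsilon$ and $\kappa$ are the maps by which Consani [Co] identifies $H_{\mathcal D}$ with $CH^{r-1}(Y,m-1)\otimes\mathbf Q$ (for $m=1$, with the subspace killed by $i^*i_*$). Sreekantan's regulator ([Sr], [BR, §2]) is thus given by
$$\kappa(r_{\mathcal D}(\xi))=\epsilon(\partial\xi).\tag{3}$$
We will see that the right side always lies in the image of $\kappa$, so that (3) defines $r_{\mathcal D}$ in general.

### 2. The toric regulator at a prime

(i) *The weight spectral sequences*

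We recall the constructions of Rapoport and Zink ([RZ], [Il, §3]) and of Mokrane ([Mo, §3], with the corrections of [Na]). Each replaces the complex computing the limit cohomology by the total complex $A$ of a double complex with columns indexed by $s\geq0$. The column $s=0$ is a quotient $B$ of $A$, with an increasing filtration $P_a$, $a\geq1$.

Suppose first $\ell\neq p$ and $\Lambda=\mathbf Z/\ell^n$. Then $A\cong R\Psi\Lambda$ and
$$B=(\tau_{\geq1}i^*Rj_*\Lambda)(1)[1]=Ri^!\Lambda(1)[2],$$
with the canonical filtration. Its graded pieces are given by the residue isomorphisms $i^*R^aj_*\Lambda\cong\Lambda_{Y^{(a)}}(-a)$. By the construction of the quasi-isomorphism $R\Psi\Lambda\to A$, the projection $A\to B$ induces, up to sign, the composition
$$H^k(\bar X,\Lambda(r-1))\to H^1(G_L,H^k(\bar X,\Lambda(r)))\to H^{k+1}(X_L,\Lambda(r))\to H^{k+2}_Y(\mathcal X,\Lambda(r)).\tag{4}$$
Here the first map is the projection to the coinvariants of inertia.

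In the crystalline case, let $W_n\omega^\bullet$ be the logarithmic de Rham–Witt complex of $Y$. Let $W_n\tilde\omega^\bullet$ be its absolute version, in which $\theta=\operatorname{dlog}\pi$ is not set equal to zero, filtered by the number $a$ of logarithmic poles. There are residue isomorphisms
$$\mathrm{Res}\colon \mathrm{gr}^P_aW_n\tilde\omega^\bullet\cong W_n\Omega^{\bullet-a}_{Y^{(a)}}\qquad(a\geq1).$$
Then $A\cong W_n\omega^\bullet$ and $B=W_n\tilde\omega^{\bullet+1}/P_0$, and the projection is $\theta\wedge$.

In both cases, rationally, the $E_1$ term of the weight spectral sequence of $A$ is the sum of the complexes $C_h$, with scalars extended and twisted by $-h$. The summand $s$ comes from the column $s$. The spectral sequences of $A$ and $B$ degenerate at $E_2$, because different rows have different weights or slopes. Let $\mathrm{Fil}_h$ be the step of weight $2h$ in $H^k(Y,A)_{\mathbf Q}$, so that its graded piece is $T_h$ with scalars extended.

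The piece $\mathrm{gr}_a^PB$ contributes $H^{k+1-a}(Y^{(a)})$ to $H^k(Y,B)$, and $k+1-m=2c$. Since the projection is, on $E_1$, the projection to the summands $s=0$, we have,

**Lemma 2.1.** *The group $\mathrm{gr}^P_mH^k(Y,B)_{\mathbf Q}$ is $H_m(G)$ with scalars extended. The projection $A\to B$ takes $\mathrm{Fil}_{r-1}$ into $P_m$ and induces $\pm\kappa$ on the graded pieces.*

(ii) *The filtration at $p$*

For $\ell\neq p$ this gives the filtration of $H^k(\bar X,\mathbf Q_\ell)$ mentioned in the introduction. For $\ell=p$ it is obtained as follows (see [RX1, §§5–6]).

Let $\bar M_n^h=R^h\Psi(\mathbf Z/p^n(h))$. Hyodo [H] showed that this sheaf is generated by symbols and defined a map
$$\lambda\colon\bar M_n^h\to W_n\omega^h_{\log}$$
which takes symbols to their logarithmic derivatives. He proved that $\lambda$ induces isomorphisms on cohomology when $Y$ is ordinary. The nearby cycles spectral sequence then degenerates rationally, because its rows have different Tate twists. Its filtration is
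$$\mathrm{Fil}_hH^k(\bar X,\mathbf Q_p)=H^k(Y,\tau_{\le h}R\Psi\,\mathbf Z/p^\bullet)_{\mathbf Q},$$
with graded pieces $H^{k-h}(Y,W\omega^h_{\log})_{\mathbf Q}(-h)$. Finally, the map $W_n\omega^h_{\log}[-h]\to W_n\omega^\bullet$ takes $H^{k-h}(Y,W\omega^h_{\log})_{\mathbf Q}$ into the part of slope $h$ of $H^k(Y,A)_{\mathbf Q}$, and identifies it with $T_h\otimes\mathbf Q_p$. The same holds with $k$ replaced by any other degree.

(iii) *The regulator*

Let $V=H^k(\bar X,\mathbf Q_\ell(r))$, and let $K^{\times(\ell)}$ be the $\ell$-adic completion of $K^\times$. For $\xi\in H_{\mathcal M}$ the class $\mathrm{cl}_\ell(\xi)$ vanishes rationally on $\bar X$, and so defines $\mathrm{reg}_\ell(\xi)\in H^1(K,V)$.

Besser and Raskind show [BR, §1] that $\mathrm{reg}_\ell(\xi)$ is the image of a class
$$e\in H^1(K,\mathrm{Fil}_{r-1}V).$$
Let $\bar e$ be the image of $e$ in
$$H^1(K,T_{r-1}\otimes\mathbf Q_\ell(1))=T_{r-1}\otimes K^{\times(\ell)}\otimes\mathbf Q .$$
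Their map $\mathrm{reg}_t^\ell$ takes values in
$$H_{\mathcal T}^{(\ell)}=\operatorname{Coker}\big(\tilde N\colon T_r\otimes\mathbf Z_\ell\to T_{r-1}\otimes K^{\times(\ell)}\big),$$
and after tensoring with $\mathbf Q$ it sends $\xi$ to the class of $n_0\bar e$. We write $\mathrm{val}(e)\in T_{r-1}\otimes\mathbf Q_\ell$ for the valuation of $\bar e$. The formula we have to prove is
$$\kappa(\mathrm{val}(e))=\pm\,\epsilon(\partial\xi)\quad\text{in }H_m(G)\otimes\mathbf Q_\ell.\tag{5}$$

### 3. Residues along the special fiber

Until Proposition 3.3, $\mathcal X$ may be any proper strictly semi-stable scheme of relative dimension $d$ over the ring of integers of a finite extension of $L$.

(i) *The sheaf $\nu$*

For $Z$ of finite type over $F$, let $\mathcal C_w(Z)$, or simply $\mathcal C(Z)$, be the complex of étale sheaves which has
$$\bigoplus_{\dim z=q}z_*W_n\Omega^{q-w}_{z,\log}$$
in degree $d-q$. By the theorem of Bloch, Kato and Gabber [BK], its sections form Rost's complex [Ro] for Milnor $K$-theory modulo $p^n$. A proper map $g\colon Z'\to Z$ gives a norm map $g_*\mathcal C(Z')\to\mathcal C(Z)$. If $Z$ is smooth of dimension $q$, then $\mathcal C(Z)$ is a resolution of $W_n\Omega^{q-w}_{Z,\log}[q-d]$ by [GS].

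The analogue of (2) for $\mathcal C$ is exact. In its total complex, each column has cohomology only in total degree $0$. Hence $\mathcal C(Y)$ is a resolution of a sheaf
$$\nu\subset\bigoplus_\eta\eta_*W_n\Omega^{r-1}_{\eta,\log},$$
where $\eta$ runs over the generic points of $Y$. This is Sato's sheaf $\nu^{r-1}_{Y,n}$ [Sa1]. We will often use the fact that a map of sheaves into $\nu$ is determined at the generic points.

The Mayer–Vietoris filtration of $\nu$ has $P_0=0$ and
$$\mathrm{gr}_a^P\nu\cong W_n\Omega^{r-a}_{Y^{(a)},\log}.\tag{6}$$
We make this explicit. For $I=\{\alpha_1<\dots<\alpha_a\}$ and a section $x$ of $\nu$, let $\rho_I(x)$ be the iterated residue of $x|_{Y_{\alpha_1}}$ along
$$Y_{\alpha_1}\supset Y_{\alpha_1}\cap Y_{\alpha_2}\supset\dots\supset Y_I .$$
The section $x$ extends uniquely to a cocycle $(x_I)$ of degree $0$ in the total complex, where $x_I$ is a form at the generic points of $Y_I$. The cocycle condition gives $x_I=\pm\rho_I(x)$. Thus $P_a\nu$ is defined by the vanishing of the $\rho_I$ with $|I|>a$, and (6) is $\pm(\rho_I)_{|I|=a}$.

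There is a map of complexes from $z(Z)$ to Rost's complex [Zh]. In cubical terms, it sends a cycle which is generically finite over its image in $Z$ to the norm of the symbol of its coordinates, and other cycles to zero. It commutes with proper push forward and with restriction to open subsets. It gives
$$\mathrm{cl}_Y\colon CH^{r-1}(Y,m-1)\to H^c(Y,\nu).$$

(ii) *Traces*

**Lemma 3.1.** *Suppose $g\colon Y'\to Y$ is a morphism with $Y'$ projective over $F$. There is a map $\mathrm{tr}\colon Rg_*\mathcal C(Y')\to\mathcal C(Y)$, in the derived category of towers, whose composition with $g_*\mathcal C(Y')\to Rg_*\mathcal C(Y')$ is the norm map.*

*Proof.* Factor $g$ as a closed immersion followed by a projection $\gamma\colon\mathbf P^b\times Y\to Y$. It is enough to show that the second of the maps
$$\bigoplus_{q=0}^b\mathcal C_{w-q}(Y)[q]\to\gamma_*\mathcal C_w(\mathbf P^b\times Y)\to R\gamma_*\mathcal C_w(\mathbf P^b\times Y)$$
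is a quasi-isomorphism. The first map is pull back to $\mathbf P^q\times Y$ followed by push forward. It is a quasi-isomorphism by localization and homotopy invariance for Rost's complexes [Ro]. To see that the composition is one, the Mayer–Vietoris resolution allows us to replace $Y$ by a smooth variety $Y_I$. The assertion is then Gros' projective bundle formula for logarithmic Hodge–Witt sheaves [Gr, I.2]. ∎

(iii) *Symbols*

Let $S^q=(i^*j_*\mathcal O_{X_L}^\times)^{\otimes q}$. Locally it is generated by tensors of units and of local equations $t_\alpha$ of the $Y_\alpha$. The tame symbols at the generic points of $Y$ give a map $\partial\colon S^r\to\nu$.

If $|I|=a$, the section $\partial\{t_{\alpha_1},\dots,t_{\alpha_a},u_1,\dots,u_{r-a}\}$ lies in $P_a\nu$. Its image under (6) is $\pm\operatorname{dlog}\bar u_1\cdots\operatorname{dlog}\bar u_{r-a}$ on $Y_I$ and zero on the other strata. Hence $\partial$ is surjective.

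**Lemma 3.2.** *There is a filtered map $\iota\colon\nu\to W_n\tilde\omega^r/P_0$ such that $\iota(\partial s)=\operatorname{dlog}s$. On $\mathrm{gr}_a^P$ it is, up to sign, the inclusion of $W_n\Omega^{r-a}_{Y^{(a)},\log}$ in $W_n\Omega^{r-a}_{Y^{(a)}}$.*

*Proof.* Suppose $\operatorname{dlog}s\in P_a$ and $|I|=a\geq1$. We claim that
$$\mathrm{Res}(\operatorname{dlog}s)|_{Y_I}=\pm\rho_I(\partial s).$$
This may be checked at the generic points of $Y_I$. Only the components in $I$ pass through such a point, so there every form lies in $P_a$, and we may take for $s$ a tensor of units and $t_\alpha$'s with $\alpha\in I$.

If some $t_\alpha$ is repeated, both sides vanish, because $\{t,t\}=\{t,-1\}$ and $F^\times$ is $p$-divisible. If none is repeated and one is missing, both sides vanish again. In the remaining case both are the product of the logarithmic derivatives of the units, with the sign of the permutation which puts the $t_\alpha$ first and in order. This proves the claim.

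By descending induction on $a$, it follows that $\operatorname{dlog}s\in P_a$ if and only if $\partial s\in P_a\nu$. The case $a=0$ shows that $\iota$ is well defined, and the claim describes its graded pieces. ∎

Restriction to the generic points gives a map
$$u\colon W_n\omega^{r-1}_{\log}\to\nu,\qquad u(\operatorname{dlog}s)=\partial\{\pi,s\}\quad(s\in S^{r-1}).$$
It satisfies $\iota\circ u=\theta\wedge$.

**Proposition 3.3.** *Suppose the reduction is totally degenerate. There is an isomorphism $H^c(Y,\nu)_{\mathbf Q}\cong H_m(G)\otimes\mathbf Q_p$ under which $\mathrm{cl}_Y$ becomes $\epsilon$ and*
$$u\colon T_{r-1}\otimes\mathbf Q_p=H^c(Y,W\omega^{r-1}_{\log})_{\mathbf Q}\to H^c(Y,\nu)_{\mathbf Q}$$
*becomes $\pm\kappa$.*

*Proof.* For $Z$ smooth and proper over $F$, the group $H^q(Z,W\Omega^h_{\log})_{\mathbf Q}$ is the part of $H^{q+h}_{\mathrm{cris}}(Z)\otimes\mathbf Q$ on which Frobenius acts by $p^h$ [Mi, §1]. This identification respects cycle classes up to sign [Gr, II.4]. Therefore $H^q(Y,\mathrm{gr}^P_a\nu)_{\mathbf Q}$ vanishes unless $q=r-a$, and in that case the cycle map identifies it with $G_a\otimes\mathbf Q_p$.

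The map $\mathrm{cl}_Y$ respects the Mayer–Vietoris filtrations. So the $E_1$ term for $\nu$ is the complex $G\otimes\mathbf Q_p$. This gives the isomorphism, together with the assertion about $\epsilon$.

By Lemma 3.2, $\iota$ is a filtered map $\nu[1-r]\to B$. On the pieces $\mathrm{gr}^P_m$ of $H^k$ it induces, up to sign, the inclusion of $H_m(G)\otimes\mathbf Q_p$ in $H_m(G)\otimes W(F)[1/p]$. Since $\iota\circ u$ is the restriction of the projection $A\to B$, the last assertion follows from Lemma 2.1. ∎

## Chapter II. Equality of the Regulators

### 4. Equality away from $p$

Suppose $\ell\neq p$ and $\Lambda=\mathbf Z/\ell^n$. Let $W$ be closed of codimension at least $r$ in the regular scheme $\mathcal X\times\Delta^q$. By absolute purity [F], the cohomology of $\Lambda(r)$ with supports in $W$ vanishes in degrees less than $2r$. In degree $2r$ it is the group of $\Lambda$-cycles of codimension $r$ supported on $W$. Thus the construction of the cycle map in [GL] applies to $\mathcal X$:
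$$z^r(\mathcal X,q)\otimes\Lambda\xleftarrow{\ \sim\ }\varinjlim_W\big(\tau_{\le2r}R\Gamma_W(\mathcal X\times\Delta^q,\Lambda(r))\big)[2r]\to R\Gamma(\mathcal X\times\Delta^q,\Lambda(r))[2r].$$
Here $W$ runs over the supports which meet the faces properly, and the last complex is independent of $q$ by homotopy invariance.

This construction respects supports and restriction to open subsets. It therefore maps the triangle (1) to the localization triangle in étale cohomology. So the image of $\mathrm{cl}_\ell(\xi)$ in
$$H^{k+2}_Y(\mathcal X,\Lambda(r))=H^k(Y,B)(r-1)$$
is the class of $\partial\xi$.

Taking supports in the $Y_I$, we see that the construction also respects the Mayer–Vietoris filtrations. On $Ri^!\Lambda$ that filtration has graded pieces $\Lambda_{Y^{(a)}}(-a)[-a-1]$, so it is the canonical filtration. The resulting identification of the graded pieces is the one by iterated residues, up to sign. Passing to the limit, we find that the class of $\partial\xi$ lies in $P_m$ and has image $\pm\epsilon(\partial\xi)$ in $\mathrm{gr}_m^P$.

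Now the restriction of $e$ to $G_L$ is represented by an element $x\in\mathrm{Fil}_{r-1}V(-1)$, whose image in $T_{r-1}\otimes\mathbf Q_\ell$ is $\mathrm{val}(e)$. Since $G_L$ has cohomological dimension one, the first two maps of (4) take $x$ to the restriction of $\mathrm{cl}_\ell(\xi)$ to $X_L$. Hence (4) takes $x$ to the class of $\partial\xi$. Lemma 2.1 now gives (5).

### 5. The residue of a motivic class

In this section $\mathcal X$ is any connected proper strictly semi-stable scheme over $\mathcal O_L$. Put
$$\mathcal K_n=i^*Rj_*\mathbf Z/p^n(r).$$
By proper base change, the cohomology of $\mathcal K_n$ is that of $X_L$.

The stalk of $\mathcal H^r(\mathcal K_n)$ at a geometric generic point of $Y$ is $K_r^M/p^n$ of the corresponding strictly henselian field [BK, Theorem 5.12]. Moreover $S^r\to\mathcal H^r(\mathcal K_n)$ is surjective [H]. So the tame symbol defines a residue map (see [Sa2, §3])
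$$\sigma\colon\tau_{\le r}\mathcal K_n\to\nu[-r].$$
We will use repeatedly that a map from a complex in degrees $\le r$ to a sheaf placed in degree $r$ is determined by its effect on $\mathcal H^r$.

**Theorem 5.1.** *Suppose $\xi\in CH^r(X_L,m)$, and suppose $y\in H^{k+1}(Y,\tau_{\le r}\mathcal K)_{\mathbf Q}$ maps to $\mathrm{cl}_p(\xi)$. Then*
$$\sigma(y)=\pm\,\mathrm{cl}_Y(\partial\xi)\quad\text{in }H^c(Y,\nu)_{\mathbf Q}.$$

The theorem will follow from two lemmas. The first holds equally over any finite extension of $L$, and depends on the residue field being algebraically closed.

**Lemma 5.2.** *For every $q$, the map $H^q(Y,\tau_{\le r}\mathcal K)_{\mathbf Q}\to H^q(X_L,\mathbf Q_p(r))$ is injective.*

*Proof.* Let $\mathcal S_n(r)$ be the log-syntomic complex of $\mathcal X$. In degrees at most $r$, the Fontaine–Messing period map from its cohomology sheaves to those of $\mathcal K_n$ has kernel and cokernel killed by a power of $p$ independent of $n$. In higher degrees the cohomology sheaves of $\mathcal S_n(r)$ are killed by such a power ([CN, Theorem 1.1 and Proposition 3.12], see also [EN, §2]). So the map of the lemma is the Fontaine–Messing map
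$$\alpha\colon H^q_{\mathrm{syn}}(\mathcal X,r)\to H^q(X_L,\mathbf Q_p(r)).$$

Nekovář and Nizioł [NN, Theorem A], who allow any perfect residue field, construct a period map $\rho$ between the same groups and a spectral sequence
$$H^a_{\mathrm{st}}(G_L,H^b(\bar X,\mathbf Q_p(r)))\Rightarrow H^{a+b}_{\mathrm{syn}}(\mathcal X,r).$$
It maps to the Hochschild–Serre spectral sequence, compatibly with $\rho$. We have $H^0_{\mathrm{st}}=H^0$ and $H^1_{\mathrm{st}}\subset H^1$, and $H^a_{\mathrm{st}}=0$ for $a>2$. The group $H^2_{\mathrm{st}}$ is a quotient of the cokernel of $1-p^{1-r}\varphi$ on a Hyodo–Kato cohomology group. This cokernel is zero by the Dieudonné–Manin theorem. It follows that $\rho$ is injective.

To pass from $\rho$ to $\alpha$, choose $s>\max(q,r)$. Restriction to the geometric syntomic complex, followed by multiplication by $t^{s-r}$, where $t$ is the period of $\mathbf Z_p(1)$, gives a map
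$$\beta\colon H^q_{\mathrm{syn}}(\mathcal X,r)\to H^q\big(G_L,R\Gamma_{\mathrm{syn}}(\mathcal X_{\mathcal O_{\bar L}},s)(r-s)\big)_{\mathbf Q}.$$
Both period maps are multiplicative and are obtained from their geometric versions by Galois descent. Hence each is, up to a non-zero constant, $\beta$ followed by the corresponding geometric period map in weight $s$. In particular $\beta$ is injective.

By Tsuji's theorem [Ts, Theorem 3.3.4], the geometric Fontaine–Messing map in weight $s$ is an isomorphism on cohomology sheaves in degrees at most $s$, up to torsion bounded independently of $n$. Thus $\alpha$ and $\beta$ have the same kernel. ∎

Let $\mathbf Z(r)$ be the motivic complex of Zariski sheaves on smooth $L$-schemes. Its cohomology sheaves vanish in degrees greater than $r$. We do not assume the same of $Rj_*\mathbf Z(r)$. Instead we pass to the limit over all models; working on the analytic space serves a similar purpose in Liu's construction of tropical cycle classes [Li].

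**Lemma 5.3.** *There is a blow up $\mathcal X_1\to\mathcal X$ with center in the special fiber such that $\xi$ comes from $H^{k+1}_{\mathrm{Zar}}(\mathcal X_1,\tau_{\le r}Rj_{1*}\mathbf Z(r))$, where $j_1\colon X_L\to\mathcal X_1$ is the inclusion.*

*Proof.* The obstruction lies in $H^{k+1}(\mathcal X_1,\tau_{>r}Rj_{1*}\mathbf Z(r))$. It suffices to show that
$$\varinjlim_{\mathcal X_1}H^a(\mathcal X_1,R^qj_{1*}\mathbf Z(r))=0\qquad(q>r).$$
This limit is the cohomology, on the spectral space $\varprojlim\mathcal X_1$, of the direct limit of the inverse images of the sheaves. We show that the stalks of this sheaf vanish.

Let $(z_1)$ be a point of the limit space and $O=\varinjlim\mathcal O_{\mathcal X_1,z_1}$. Every finitely generated ideal of the local domain $O$ which contains a power of $\pi$ is principal. So if $f,g\in O$ generate the unit ideal of $O[1/\pi]$, then one of them generates $(f,g)$ and is a unit in $O[1/\pi]$. Thus $O[1/\pi]$ is a local ring.

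Its spectrum is the limit of the affine open subsets $U\cap X_L$, where $U$ runs over the affine neighborhoods of the $z_1$. These subsets therefore form a fundamental system of neighborhoods of a point $x\in X_L$. The stalk in question is $\mathcal H^q(\mathbf Z(r))_x$, which is zero. ∎

*Proof of Theorem 5.1.* By de Jong's theorem [dJ, Theorem 6.5], $\mathcal X_1$ has an alteration $\mathcal X'$ which is projective and strictly semi-stable over the ring of integers of a finite extension of $L$. Let $f\colon\mathcal X'\to\mathcal X$ be the resulting map, $\delta$ its degree and $g\colon Y'\to Y$ the map of special fibers. We use primes for objects on $\mathcal X'$. By Lemma 5.3, $f^*\xi$ is the image of a class
$$\tilde\xi\in H^{k+1}_{\mathrm{Zar}}(\mathcal X',\tau_{\le r}Rj'_*\mathbf Z(r)).$$

There are two maps from the inverse image of $\tau_{\le r}Rj'_*\mathbf Z(r)$ on $Y'_{\text{ét}}$ to $\nu'[-r]$. One is the étale cycle map, which factors through $\tau_{\le r}\mathcal K'$, followed by $\sigma'$. The other is the boundary map of the sheafified triangle (1) followed by $\mathrm{cl}_{Y'}$.

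Both are determined by their effect on $\mathcal H^r$ at the generic points of $Y'$. There the Zariski stalk is $K_r^M$ of the function field of $X'$, and both maps are the tame symbol, up to sign. Hence
$$\sigma'(\mathrm{cl}_p\tilde\xi)=\pm\,\mathrm{cl}_{Y'}(\partial f^*\xi).$$
The classes $\mathrm{cl}_p\tilde\xi$ and $f^*y$ have the same image in $H^{k+1}(X',\mathbf Q_p(r))$. By Lemma 5.2 they are equal, and so
$$\sigma'(f^*y)=\pm\,\mathrm{cl}_{Y'}(\partial f^*\xi).\tag{7}$$

We now apply the trace of Lemma 3.1. On the right side of (7) we get
$$\mathrm{tr}\,\mathrm{cl}_{Y'}(\partial f^*\xi)=\mathrm{cl}_Y(g_*\partial f^*\xi)=\mathrm{cl}_Y(\partial f_*f^*\xi)=\delta\,\mathrm{cl}_Y(\partial\xi).$$
On the left side, the composition
$$\tau_{\le r}\mathcal K\to Rg_*\tau_{\le r}\mathcal K'\xrightarrow{\sigma'}Rg_*\nu'[-r]\xrightarrow{\mathrm{tr}}\nu[-r]$$
is again determined on symbols $s$ at the generic points $\eta$ of $Y$. Over the discrete valuation ring $\mathcal O_{\mathcal X,\eta}$ the regular scheme $\mathcal X'$ is finite and flat of degree $\delta$. Writing $e(\eta')$ for the ramification indices, we get
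$$\sum_{\eta'\mapsto\eta}\mathrm{Norm}_{\eta'/\eta}\,\partial_{\eta'}(s)=\sum_{\eta'\mapsto\eta}e(\eta')[\eta':\eta]\,\partial_\eta(s)=\delta\,\partial_\eta(s).$$
So the composition is $\delta\sigma$. Dividing by $\delta$ gives the theorem. ∎

### 6. Equality at $p$

We return to the totally degenerate case. Let $\Psi_n=R\Psi(\mathbf Z/p^n(r))$, so that $\mathcal K_n=R\Gamma(G_L,\Psi_n)$, and put
$$\mathcal D_n=R\Gamma(G_L,\tau_{\le r-1}\Psi_n).$$
Since $G_L$ has cohomological dimension one, this complex of sheaves lies in degrees $\le r$, and
$$\mathcal H^r(\mathcal D_n)=\mathcal H^1(G_L,\bar M_n^{r-1}(1)).$$
In particular $\mathcal D_n\to\mathcal K_n$ factors through a unique map $\phi\colon\mathcal D_n\to\tau_{\le r}\mathcal K_n$.

On the other hand, $\lambda$, Kummer theory and the valuation of $L$ give
$$\mathcal H^r(\mathcal D_n)\to\mathcal H^1(G_L,W_n\omega^{r-1}_{\log}(1))=W_n\omega^{r-1}_{\log}\otimes L^\times\to W_n\omega^{r-1}_{\log},$$
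and thus a map $v\colon\mathcal D_n\to W_n\omega^{r-1}_{\log}[-r]$. The next lemma says that the residue is the valuation.

**Lemma 6.1.** $\sigma\circ\phi=\pm\,u\circ v$.

*Proof.* It is enough to compare the maps on $\mathcal H^r$ at a geometric generic point of $Y$. Let $E$ be the fraction field of the strict henselization of $\mathcal X$ there. It has uniformizer $\pi$. Every finite extension $L'$ of $L$ is totally ramified, so $EL'/E$ is totally ramified of the same degree, and $\mathrm{Gal}(E\bar L/E)=G_L$. By [BK, Theorem 5.12], the stalk of $\bar M_n^{r-1}$ is
$$M=\varinjlim_{L'}K^M_{r-1}(EL')/p^n .$$
The map $\phi$ induces the Hochschild–Serre map $H^1(G_L,M(1))\to H^r(E,\mathbf Z/p^n(r))$.

Each $b\in K^M_{r-1}(EL')$ gives a map to $M$ from the $G_L$-module induced from the trivial $G_{L'}$-module $\mathbf Z/p^n$. Together these maps are surjective, and $H^1(G_L,-)$ is right exact on torsion modules. By Shapiro's lemma, $H^1(G_L,M(1))$ is therefore generated by the classes
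$$x=\mathrm{cor}_{L'/L}(a\cup b),\qquad a\in L'^\times,\quad b\in K^M_{r-1}(EL').$$

Let $\pi'$ be a uniformizer and $v'$ the normalized valuation of $L'$. Write $b=b_0+\{\pi',b_1\}$, where $b_0$ and $b_1$ are sums of symbols of units. Since $\pi'$ is a $p^n$-th power in $\bar L$, we have $\lambda(b)=\operatorname{dlog}\bar b_0$. The norm of $a$ to $L$ has valuation $v'(a)$. Hence
$$v(x)=v'(a)\operatorname{dlog}\bar b_0 .$$

On the other hand, $\phi(x)=\pm\mathrm{Norm}_{EL'/E}\{a,b\}$. As the residue extension is trivial, its tame symbol is that of $\pm\{a,b\}$ in $EL'$. This tame symbol is $v'(a)\bar b_0$ plus a term $\{\zeta,\bar b_1\}$ with $\zeta\in F^\times$. The last term vanishes modulo $p^n$. ∎

**Lemma 6.2.** *There is a class $y\in H^{k+1}(Y,\mathcal D)_{\mathbf Q}$ which maps to $\mathrm{cl}_p(\xi)$ on $X_L$ and satisfies $v(y)=\pm\mathrm{val}(e)$.*

*Proof.* Let $Q$ be the complex of $G_K$-modules $R\Gamma(Y,\tau_{\le r-1}\Psi)_{\mathbf Q}$. By section 2(ii),
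$$H^q(Q)=\mathrm{Fil}_{r-1}H^q(\bar X,\mathbf Q_p(r)).$$
These modules are successive extensions of positive Tate twists, so they have no invariants. Since $G_K$ has cohomological dimension two, there is an exact sequence
$$0\to H^2(K,H^{k-1}(Q))\to H^{k+1}(K,Q)\to H^1(K,H^k(Q))\to0 .$$

Lift $e$ to the middle group. The image of this lift in $H^{k+1}(X,\mathbf Q_p(r))$ differs from $\mathrm{cl}_p(\xi)$ by a class coming from $H^2(K,H^{k-1}(\bar X,\mathbf Q_p(r)))$. The group $H^2(K,H^{k-1}(Q))$ maps onto the latter, because $H^2(K,\mathbf Q_p(h))=0$ for $h\le0$. So we may choose the lift to have image $\mathrm{cl}_p(\xi)$.

Let $y$ be its restriction to $H^{k+1}(G_L,Q)=H^{k+1}(Y,\mathcal D)_{\mathbf Q}$. It lies in the subgroup $H^1(G_L,H^k(Q))$, where it is the restriction of $e$. On this subgroup $v$ is, up to sign, the projection to $H^1(G_L,T_{r-1}\otimes\mathbf Q_p(1))$ followed by the valuation. ∎

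Applying Theorem 5.1 to $\phi(y)$, and using the two lemmas, we obtain
$$u(\mathrm{val}(e))=\pm\,\sigma(\phi(y))=\pm\,\mathrm{cl}_Y(\partial\xi).$$
By Proposition 3.3 this is (5) for $\ell=p$.

### 7. Existence of the toric regulator

We have now proved (5) for every prime. We choose the signs of the isomorphisms of Raskind and Xarles, as explained in the Note, so that it holds with the sign $+$.

By (5), the rational class $\epsilon(\partial\xi)$ lies in the image of $\kappa\otimes\mathbf Q_\ell$, and hence in the image of $\kappa$. So (3) defines $r_{\mathcal D}(\xi)$. By Lemma 1.1, $\mathrm{val}(e)$ has class $r_{\mathcal D}(\xi)$ in $H_{\mathcal D}\otimes\mathbf Q_\ell$. This is the first assertion of,

**Theorem 7.1.** *For every prime $\ell$ and every $\xi\in H_{\mathcal M}$,*
$$\mathrm{val}(\mathrm{reg}_t^\ell(\xi))=n_0\,r_{\mathcal D}(\xi)\quad\text{in }H_{\mathcal D}\otimes\mathbf Q_\ell .$$
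*There is a unique homomorphism $\mathrm{reg}_t\colon H_{\mathcal M}\to H_{\mathcal T}$ which induces all the $\mathrm{reg}_t^\ell$.*

*Proof.* The second assertion is deduced from the first in [BR]; we recall the argument. Let $\Phi$ be the cokernel of $\mathrm{val}\circ\tilde N\colon T_r\to T_{r-1}$. It is finitely generated, and $\Phi\otimes\mathbf Q=H_{\mathcal D}$. Since $\mathrm{val}\circ\tilde N$ is injective and $\mathcal O_K^\times$ is profinite, we have a commutative diagram with exact rows,

$$\begin{array}{ccccccccc}
0&\to&T_{r-1}\otimes\mathcal O_K^\times&\to&H_{\mathcal T}&\to&\Phi&\to&0\\
&&\|&&\downarrow&&\downarrow\\
0&\to&T_{r-1}\otimes\mathcal O_K^\times&\to&\prod_\ell H^{(\ell)}_{\mathcal T}&\to&\Phi\otimes\hat{\mathbf Z}&\to&0.
\end{array}$$

So $H_{\mathcal T}$ is the subgroup of the product consisting of the elements whose valuation lies in $\Phi$.

Modulo torsion, every component of the valuation of $(\mathrm{reg}_t^\ell(\xi))_\ell$ is the rational vector $n_0r_{\mathcal D}(\xi)$. This vector is thus integral at every prime, and so comes from $\Phi$. Since $\Phi$ and $\Phi\otimes\hat{\mathbf Z}$ have the same torsion, the valuation lies in $\Phi$. ∎

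**Corollary 7.2.** *For every $\ell\neq p$, the kernel of $\mathrm{reg}_\ell\colon H_{\mathcal M}\to H^1(K,H^k(\bar X,\mathbf Q_\ell(r)))$ is the kernel of $r_{\mathcal D}$. It contains the kernel of $\mathrm{reg}_p$.*

*Proof.* If $\mathrm{reg}_\ell(\xi)=0$ for some prime $\ell$, we may take $e=0$, and so $r_{\mathcal D}(\xi)=0$.

Conversely, suppose $\ell\ne p$. The module $\mathbf Q_\ell(h)$ has no cohomology unless $h$ is $0$ or $1$. Hence $\mathrm{val}$ identifies $H^1(K,\mathrm{Fil}_{r-1}V)$ with $T_{r-1}\otimes\mathbf Q_\ell$. The kernel of the map to $H^1(K,V)$ is the image of $H^0(K,V/\mathrm{Fil}_{r-1}V)=T_r\otimes\mathbf Q_\ell$, which is the image of $N$. Thus $r_{\mathcal D}(\xi)=0$ implies $\mathrm{reg}_\ell(\xi)=0$. ∎

### 8. Equality with the regulator of Pál

Suppose now $X$ is a curve, $k=1$ and $r=2$. Then $T_2=0$, and $T_1\subset CH^0(Y^{(2)})$ is the group of harmonic cochains on the dual graph, so $H_{\mathcal T}=T_1\otimes K^\times$.

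We recall Pál's regulator ([P], [BR, §3]). On some open subset $U_0$ of $X$ we may write $\xi=\sum_\mu\{f_\mu,g_\mu\}$, with $f_\mu$ and $g_\mu$ units. Let $z$ be a node of the reduction, with local equation $t_1t_2=\pi$. In the annulus reducing to $z$, choose a circle $|t_1|=\rho$ which is contained in $U_0$ and defined over a finite extension $K'$ of $K$. Approximate $f_\mu$ and $g_\mu$ on this circle by rational functions $f'_\mu,g'_\mu\in K'(t_1)$. Then the product of tame symbols
$$\prod_\mu\ \prod_{|x|<\rho}(f'_\mu,g'_\mu)_x\tag{8}$$
converges as the approximations improve. Its limit is the value at $z$ of Pál's regulator $\mathrm{reg}_P(\xi)$.

**Theorem 8.1.** *We have $\mathrm{reg}^p_t=\pm n_0\,\mathrm{reg}_P$ in $T_1\otimes K^{\times(p)}\otimes\mathbf Q$. Hence $\mathrm{reg}_t=\pm n_0\,\mathrm{reg}_P$ in $T_1\otimes K^\times\otimes\mathbf Q$.*

*Proof.* Let $O$ be the affinoid algebra of the circle and $\bar O=O\otimes_{K'}\bar K$. Its Picard group is trivial, so the degree of a unit on the circle gives a map
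$$\deg\colon H^1(\operatorname{Spec}\bar O,\mu_{p^n})=\bar O^\times/p^n\to\mathbf Z/p^n .$$

By Proposition 3.3, the component at $z$ of the projection $H^1(\bar X,\mathbf Q_p(1))\to T_1\otimes\mathbf Q_p$ is induced by $\pm\rho_I\circ u\circ\lambda$, where $Y_I$ contains $z$. The stalk of $\bar M_n^1$ at $z$ is generated by $t_1$, by constants and by units. The map in question takes $t_1$ to $\pm1$ and kills the others. So it is restriction to the circle followed by $\pm\deg$.

Fix $n$, and take the approximations so close that $f'_\mu/f_\mu$ and $g'_\mu/g_\mu$ are $p^n$-th powers in $O$. Let $U\subset\mathbf P^1_{K'}$ be the affine open subset on which $t_1$ and all the $f'_\mu$, $g'_\mu$ are units. Then $\mathrm{cl}_p(\xi)$ and the class of $\sum\{f'_\mu,g'_\mu\}$ on $U$ have the same inverse image in $H^2(\operatorname{Spec}O,\mu_{p^n}^{\otimes2})$. Both classes vanish over $\bar K$. Their Hochschild–Serre components therefore have the same image in
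$$H^1(K',H^1(\operatorname{Spec}\bar O,\mu_{p^n}^{\otimes2}))\xrightarrow{\deg}H^1(K',\mu_{p^n})=K'^\times/p^n .$$

On $H^1(U_{\bar K},\mu_{p^n})$ the map $\deg$ is the sum of the residues at the points $|x|<\rho$, since the degree of a rational function on the circle is its number of zeros minus poles inside. The residue of a symbol is its tame symbol. Thus the common image is (8), or its inverse.

Since $K'^{\times p^n}$ is open, we may replace (8) by its limit. Letting $n$ grow proves the first assertion, as $K^{\times(p)}\otimes\mathbf Q$ injects into $K'^{\times(p)}\otimes\mathbf Q$. The second follows from Theorem 7.1, because the kernel of $K^\times\to K^{\times(p)}$ is finite. ∎
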